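\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\ep}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cinfty}{{\mathcal C}^\infty}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thr}{\hspace*{-1.1mm}}[section]
\newcommand{\bt}{\begin{thr} {\bf Theorem. }}
\newcommand{\bp}{\begin{thr} {\bf Proposition. }}
\newcommand{\bc}{\begin{thr} {\bf Corollary. }}
\newcommand{\blem}{\begin{thr} {\bf Lemma. }}
\newcommand{\bd}{\begin{thr} {\bf Definition. }}
\newcommand{\bexs}{\begin{thr} {\bf Examples. }\rm}
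\newcommand{\et}{\end{thr}}

\begin{document}

\title{Generalized point values and flatness of smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the submersions $X\to Y$ for which $\cinfty(X)$ is a flat module over
$\cinfty(Y)$. If $\dim Y=1$, every submersion is flat. If $\dim Y\ge2$, an arbitrary smooth
map is flat if and only if it is a local diffeomorphism whose fibers have bounded finite
cardinality, and a map germ is flat if and only if it is invertible. In particular,
$\cinfty(\R^2)$ is flat over $\cinfty(\R)$, while $\cinfty(\R^3)$ is not flat over
$\cinfty(\R^2)$. This settles the two target dimensions not covered by a recent theorem of
Zeng. Both the positive and the negative result are obtained by evaluating nets of smooth
functions at generalized points.
\end{abstract}

\section{Introduction}\label{intro}

In algebraic and in complex analytic geometry submersions are flat. Whether the same is
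true of smooth manifolds is a basic question for the treatment of differential geometry by
commutative algebra (cf.\ \cite{NS}): given a submersion $\vphi:X\to Y$, is $\cinfty(X)$ a flat
$\cinfty(Y)$-module? In concrete terms, is every smooth solution of
\[
 f_1(x)g_1(x,y)+\dots+f_k(x)g_k(x,y)=0
\]
a {\em finite} combination, with smooth coefficients, of solutions that do not depend on $y$?
The question is asked in \cite{MO}. Its difficulty is that the $f_i$ are arbitrary smooth
functions, to which the theory of ideals with analytic generators (\cite{Mal,Tou}) does not
apply. Inclusions of open subsets are known to be flat (\cite{NS}). Very recently Zeng
\cite{Zeng} proved that a submersion with fibers of positive dimension is not flat, either
globally or on germs, if $\dim Y\ge3$. The same paper contains positive results on
principal ideals. To our knowledge the cases $\dim Y=1$ and $\dim Y=2$, and thus even the
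projection $\R^2\to\R$, have remained open.

Here we settle both cases, and the answers differ. Every submersion to a one-dimensional
manifold is flat (Theorem \ref{curve}). For $\dim Y\ge2$ we characterize flatness among
{\em all} smooth maps: $\vphi$ is flat at a point if and only if it is a local diffeomorphism
there (Theorem \ref{localchar}), and it is globally flat if and only if it is a local
diffeomorphism with a finite bound on the cardinality of its fibers (Theorem
\ref{globalchar}). Consequently a submersion with fibers of positive dimension is flat
precisely when $\dim Y=1$ (Corollary \ref{answer}). The proofs do not use the results of
\cite{Zeng}.

The language of nets and generalized points comes from the theory of nonlinear generalized functions. Kunzinger, Steinbauer
and Vickers \cite{KSV}, building on \cite{OK} and \cite{found}, study nets of manifold-valued
maps by composing them with scalar functions. They show that for moderate nets estimates of
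order zero control all derivatives, and hence that such nets are determined up to
equivalence by their values at generalized points (\cite{KSV}, Th.\ 3.3 and Th.\ 3.5). Our
divisibility criterion resembles these results. After fixing notation in Section \ref{nets} we
show in Section \ref{div} that a net of functions on the line is divisible by $x-z$, with
bounds on all derivatives, exactly when its value at the generalized complex point $z$ is
negligible. Linear algebra on point values then allows us to cancel any number of such
factors without increasing the number of generators. In Section \ref{one} a vector-valued
solution is composed with a scalar functional, and the cancellation gives flatness over the
line. In Section \ref{plane} we show that finitely many generalized points near the origin
of the plane force the number of generators to be large. The characterizations follow in
Section \ref{char}.

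Several further ingredients are borrowed. Values at complex points are defined by almost
analytic extension, as in Nirenberg's proof \cite{Nir} of the Malgrange preparation theorem,
of which Proposition \ref{prep} is a uniform version. The choice of scales in Section
\ref{one} is a stopping time argument in the manner of Fefferman and Phong \cite{FP}. The
point configuration of Section \ref{plane} is Hartshorne's distraction \cite{Har} of a power of
the maximal ideal. There the parameter $\eps$ serves as a third variable, and in three
variables an ideal with three generators can have arbitrarily many minimal syzygies
(cf.\ \cite{Bruns}). Assembling a counterexample from damped copies with disjoint supports
is also a step in \cite{Zeng}. The last step in the proof of Theorem \ref{localchar} is a
smooth analogue of the fact that real fibered morphisms of smooth varieties are unramified
at real points (\cite{KS}).

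\section{Relations, bounded nets and generalized points}\label{nets}

Manifolds are smooth, nonempty, Hausdorff, second countable, without boundary and of pure
positive dimension. We write $\cinfty(X)$ for the ring of smooth real functions on $X$ and
$\D(X)$ for those of compact support. The ring $\cinfty_a(X)$ of germs at $a$ is the
localization of $\cinfty(X)$ at the maximal ideal of $a$. The word ``flat'' always has its
algebraic meaning.

We use the equational criterion (\cite{Mat}, Th.\ 7.6). A module $M$ over a commutative ring
$A$ is flat if and only if for each row $f\in A^k$ and each column $g\in M^k$ with $fg=0$
there are $p\in\N$, a matrix $R\in A^{k\times p}$ and a column $h\in M^p$ such that
\begin{equation}\label{fact}
 g=Rh,\qquad fR=0 .
\end{equation}
We call (\ref{fact}) a {\em factorization} of $(f,g)$ of {\em width} $p$. A smooth map
$\vphi:X\to Y$ is {\em flat} if $\cinfty(X)$ is flat over $\cinfty(Y)$, and {\em flat at} $a$ if
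$\cinfty_a(X)$ is flat over $\cinfty_{\vphi(a)}(Y)$. By localization, a flat map is flat at every point.

Given a sequence of bounded subsets ${\mathcal B}_\nu$ of a Fr\'echet space, there are
$c_\nu\in(0,1]$ such that $\sum c_\nu u_\nu$ converges for every choice of
$u_\nu\in{\mathcal B}_\nu$. Such a series will be called a {\em damped sum}.

Let $E$ be a complex Banach space and give $E^k$ the maximum norm. By a {\em net} we mean a
family indexed by an arbitrary set $\Lambda$. All estimates are uniform in $\la\in\Lambda$, and
the index is usually suppressed. We may therefore always split $\Lambda$ into finitely many
parts and treat them separately.

\bd
A net $u=(u_\la)_\la$ in $\cinfty(\R,E)$ is bounded if
$\sup_\la\sup_{x\in\R}\|u_\la^{(j)}(x)\|<\infty$ for each $j\in\N_0$. A relation of length $k$ is a
pair $(f,g)$ consisting of a continuous row $f:\R\to\C^k$ and a column $g\in\cinfty(\R,E^k)$ with
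$fg=0$. A net of relations is bounded if $g$ is bounded. A bounded factorization of width $p$
consists of bounded nets $R$ in $\cinfty(\R,\C^{k\times p})$ and $h$ in $\cinfty(\R,E^p)$
satisfying (\ref{fact}) for each $\la$.
\et

No bound is imposed on $f$. For $t\in\R$ and $\zeta\in\C$ put
\[
 T_Nu(t;\zeta)=\sum_{j=0}^N\frac{u^{(j)}(t)}{j!}(\zeta-t)^j .
\]
The $t$-derivative of this expression is $u^{(N+1)}(t)(\zeta-t)^N/N!$, so
\begin{equation}\label{shift}
 \|T_Nu(t;\zeta)-T_Nu(\re\zeta;\zeta)\|\le\sup\|u^{(N+1)}\|\cdot|\zeta-t|^{N+1}.
\end{equation}

\bd
A generalized point is a net $z=(z_\la)_\la$ in the closed unit disc of $\C$. Write
$\eps_\la=|\im z_\la|$. A net $c$ in $E$ is negligible (with respect to $z$) if
$\|c\|=O(\eps^N)$ for all $N\ge1$. It is a value at $z$ of the bounded net $u$ if
\[
 \|c-T_Nu(\re z;z)\|=O(\eps^{N+1})\qquad\mbox{for all }N\in\N_0 .
\]
\et

Thus the small parameter is supplied by the point itself. At indices with real $z_\la$ the
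value is $u_\la(z_\la)$ and a negligible net vanishes. Values are bounded, and two values of
the same net differ by a negligible net. By the Leibniz rule, if $A$ and $c$ are values of
$R$ and $h$, then $Ac$ is a value of $Rh$. Existence of values follows from Borel's
construction.

\blem\label{borel}
For each bounded net $u$ there are continuous $E$-valued functions $\tilde u_\la$ on the closed
unit disc and constants $C_N$ such that
\[
 \|\tilde u_\la(\zeta)-T_Nu_\la(t;\zeta)\|\le C_N|\zeta-t|^{N+1}
 \qquad(\la\in\Lambda,\ |\zeta|\le1,\ t\in\R,\ N\in\N_0).
\]
In particular, $(\tilde u_\la(z_\la))_\la$ is a value of $u$ at $z$.
\et

\pr Let $M_j\ge1$ bound the $j$-th derivatives. Choose $\chi\in\D((-1,1))$ with $0\le\chi\le1$
and $\chi=1$ on $[-\frac12,\frac12]$, and set
\[
 \tilde u(a+ib)=\sum_{j=0}^\infty\chi(M_jb)\,\frac{u^{(j)}(a)}{j!}(ib)^j .
\]
For $j\ge1$ the $j$-th term has norm at most $|b|^{j-1}/j!$. Hence the series converges
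uniformly and the terms with $j\ge N+2$ contribute $O(|b|^{N+1})$. So does the term $j=N+1$.
Removing the cut-offs from the remaining terms also costs $O(|b|^{N+1})$, because
$1-\chi(M_jb)\le(2M_j|b|)^{N+1}$. This proves the estimate for $t=a$, and (\ref{shift}) gives it
for all $t$.
\ep

\section{Characterization of divisibility by point values}\label{div}

Our first result reduces the estimates for all derivatives of a quotient to the size of a
single point value.

\bp\label{pv}
Let $u$ be a bounded net in $\cinfty(\R,E)$ and $z$ a generalized point. Then (i) and (ii)
are equivalent.
\begin{itemize}
\item[(i)] $u=(x-z)q$ for some bounded net $q$.
\item[(ii)] The value of $u$ at $z$ is negligible.
\end{itemize}
\et

\pr Write $z=a+ib$.

\noindent(i)$\Rightarrow$(ii): Since $u^{(j)}(a)=jq^{(j-1)}(a)-ib\,q^{(j)}(a)$, the Taylor sum
telescopes to $T_Nu(a;z)=-(ib)^{N+1}q^{(N)}(a)/N!=O(\eps^{N+1})$.

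\noindent(ii)$\Rightarrow$(i): At indices with $b=0$ we have $u(a)=0$ and take
$q(x)=\int_0^1u'(a+t(x-a))\,dt$. At the other indices $q=u/(x-z)$ is smooth, and the Leibniz
rule gives
\[
 q^{(l)}(x)=\frac{(-1)^l\,l!}{(x-z)^{l+1}}\;T_lu(x;z).
\]
By (ii), $T_lu(a;z)=O(|b|^{l+1})$. As $|b|\le|x-z|$, (\ref{shift}) yields
$T_lu(x;z)=O(|x-z|^{l+1})$. Hence $q^{(l)}$ is uniformly bounded.
\ep

The essential feature of the next result is that the width does not change.

\bp\label{cancel}
Let $(f,g)$ be a bounded net of relations and $z$ a generalized point. If $(f,(x-z)g)$ has a
bounded factorization of width $p$, then so has $(f,g)$.
\et

\pr Let $(x-z)g=Rh$ and $fR=0$, and let $A$ and $c$ be values of $R$ and $h$ at $z$. By
Proposition \ref{pv}, $Ac$ is negligible. For each index choose a unitary matrix $U$ which
diagonalizes $A^*A$. Replacing $R,h,A,c$ by $RU,U^{-1}h,AU,U^{-1}c$ we may assume that the
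columns $A_1,\dots,A_p$ of $A$ are mutually orthogonal. Then $A_j^*(Ac)=|A_j|^2c_j$, whence
\[
 |A_j|\,\|c_j\|\le\sqrt k\,\|Ac\|\qquad(1\le j\le p).
\]
Square roots of negligible nets are negligible, so $\min(|A_j|,\|c_j\|)$ is negligible. After
splitting $\Lambda$ into $2^p$ parts we may assume that for each $j$ one of the nets $A_j$,
$c_j$ is negligible. If $A_j$ is, divide the $j$-th column of $R$ by $x-z$. Otherwise divide
$h_j$ by $x-z$. By Proposition \ref{pv} this produces bounded nets $\hat R$ and $\hat h$. The
identities $g=\hat R\hat h$ and $f\hat R=0$ hold for $x\ne z$, and by continuity everywhere.
\ep

To cancel more general scalar factors we replace them by polynomials.

\bp\label{prep}
Let $v$ be a bounded net in $\cinfty(\R,\C)$ with $\max_{j\le s}|v_\la^{(j)}(0)|\ge c>0$ for all
$\la$. Then there are $\delta>0$, a bounded net $w$, and monic polynomials $P_\la$ of degree at
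most $s$ with all roots in the closed unit disc, such that $w_\la v_\la=P_\la$ on
$[-\delta,\delta]$.
\et

\pr We use induction on $s$. If $s=0$, then $|v|\ge c/2$ on a fixed neighborhood of $0$, and we
take $P=1$ and for $w$ a cut-off of $1/v$.

Let $s\ge1$ and take $\tilde v$ and $C_s$ from Lemma \ref{borel}. Consider the net of quotients
$v_\la/(x-\zeta)$, indexed by all pairs $(\la,\zeta)$ with $\tilde v_\la(\zeta)=0$. It is bounded by
Proposition \ref{pv}. Let $K$ bound its $s$-th derivatives. Choose $\tau\in(0,1]$ and then
$c'\in(0,c)$ such that
\[
 K\tau\le\frac c2,\qquad C_s\tau\le\frac{c}{3\,s!},\qquad sc'\le\frac{c\,\tau^s}{3\,s!}.
\]
The indices with $\max_{j<s}|v^{(j)}(0)|\ge c'$ are covered by the induction hypothesis. At
the other indices $|v^{(s)}(0)|\ge c$, and for $|\zeta|=\tau$ we have
\[
 \Big|\tilde v(\zeta)-\frac{v^{(s)}(0)}{s!}\zeta^s\Big|\le sc'+C_s\tau^{s+1}
 <\Big|\frac{v^{(s)}(0)}{s!}\zeta^s\Big| .
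\]
Thus $\tilde v$ has winding number $s$ on this circle, and so has a zero $z$ with $|z|<\tau$.
Write $v=(x-z)q$ with $q$ bounded. From $v^{(s)}(0)=sq^{(s-1)}(0)-zq^{(s)}(0)$ we get
$|q^{(s-1)}(0)|\ge c/(2s)$. The induction hypothesis gives $wq=P$ near $0$ with
$\deg P\le s-1$, and then $wv=(x-z)P$.
\ep

\section{Flatness over one-dimensional manifolds}\label{one}

Flatness concerns one relation at a time. The induction on its length, however, requires the
following statement about nets. Put $p_0=0$ and $p_k=6(p_{k-1}+1)$.

\bt\label{uniform}
Every bounded net of relations of length $k$ has a bounded factorization of width $p_k$.
\et

For $k=0$ there is nothing to prove. We first carry out the induction step near a point at
which $g$ vanishes to uniformly finite order.

\blem\label{local}
Assume Theorem \ref{uniform} for length $k-1$. Let $D\in\N_0$ and let $(f,g)$ be a bounded net of
relations of length $k$ with $\max_{j\le D}\|g_\la^{(j)}(0)\|\ge1$ for all $\la$. Then there is
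$\chi\in\D(\R)$, independent of $\la$ and equal to $1$ near $0$, such that $(f,\chi g)$ has a
bounded factorization of width $p_{k-1}+1$.
\et

\pr After splitting $\Lambda$ and permuting components we may assume that
$\max_{j\le D}\|g_1^{(j)}(0)\|\ge1$. By the Hahn--Banach theorem there are functionals
$\ell_\la\in E'$ of norm one such that the bounded net of scalar columns
$v=(\ell\circ g_i)_{i\le k}$ satisfies $\max_{j\le D}|v_1^{(j)}(0)|\ge1$. Moreover
$fv=\ell(fg)=0$.

The column $v_1g-vg_1$ is bounded, is annihilated by $f$, and has first component zero. Its
other components form a relation of length $k-1$ with $(f_2,\dots,f_k)$. Hence
$v_1g-vg_1=R'h'$ with $R'$, $h'$ bounded, $fR'=0$ and width $p_{k-1}$. Adjoining $v$ to $R'$
and $g_1$ to $h'$ we obtain a bounded factorization $v_1g=Rh$ of width $p_{k-1}+1$.

By Proposition \ref{prep}, $wv_1=P$ on some $[-\delta,\delta]$. Choose
$\chi\in\D((-\delta,\delta))$ equal to $1$ near $0$. Then $P\chi g=R(\chi wh)$ on all of $\R$.
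Splitting $\Lambda$ according to the degree of $P$, we may write $P=(x-z_1)\cdots(x-z_s)$ with
generalized points $z_i$. All the nets $(x-z_1)\cdots(x-z_i)\chi g$ are bounded, so $s$
applications of Proposition \ref{cancel} finish the proof.
\ep

\noindent{\bf Proof of Theorem \ref{uniform}.} Assume the theorem for length $k-1$, and let
$(f,g)$ be a bounded net of relations of length $k$. After multiplying $g$ by a constant we
have $\|g^{(j)}\|\le M_j$ with $M_0=1$ and $M_j\ge1$. All constants and scales below are
independent of $\la$.

{\em Step 1: Model relations.} For $D\in\N_0$ let $\F_D$ be the set of all relations $(F,G)$ of
length $k$ such that $\max_{j\le D}\|G^{(j)}(0)\|\ge1$ and
\[
 \|G^{(j)}(0)\|\le2^{D+1}M_j\quad(j\le D),\qquad
 \sup_\R\|G^{(j)}\|\le2^{D+1}M_j\quad(j>D).
\]
Multiply each $G$ by a fixed cut-off equal to $1$ on $[-1,1]$. By Taylor's formula this gives
a bounded net indexed by $\F_D$. Lemma \ref{local} provides $\delta_D\in(0,1]$ and constants
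$K_{D,l}$, nondecreasing in $l$, such that on $[-\delta_D,\delta_D]$ each $(F,G)\in\F_D$ has a
factorization of width $p_{k-1}+1$ whose factors have all derivatives of order at most $l$
bounded by $K_{D,l}$. Decreasing the $\delta_D$, we may assume that they are nonincreasing in
$D$ and that
\begin{equation}\label{half}
 \max_{j\le D}\|G^{(j)}(t)\|>\tfrac12\qquad(|t|\le\delta_D,\ (F,G)\in\F_D).
\end{equation}

{\em Step 2: Scales.} Choose integers $0=D_0\le D_1\le\dots$ tending to infinity so slowly that
\begin{equation}\label{slow}
 K_{D_n,D_n}\le2^n\quad\mbox{and}\quad\delta_{D_n}\ge2^{-n}\qquad\mbox{for all large }n.
\end{equation}
Put $\omega_n=\prod_{i=1}^n2^{-D_i-1}$ and $\rho_n=2^{-n-2}\delta_{D_n}$. Then $\rho_n$ decreases, and
\begin{equation}\label{omega}
 \omega_n\ge2^{-n(D_n+1)},\qquad\omega_n=O(2^{-nN})\quad\mbox{for every }N.
\end{equation}
Now fix $\la$ and define
\[
 \mu_n(x)=\omega_n^{-1}\max_{j\le D_n}2^{-nj}\|g^{(j)}(x)\| .
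\]
We have $\mu_0\le1$ and $\mu_{n+1}\ge2\mu_n$. So if $g(x)\ne0$, there is a least $n\ge1$ with
$\mu_n(x)>1$. We call it the {\em level} of $x$.

Let $x$ have level $n$, and set $F(t)=f(x+2^{-n}t)$ and $G(t)=\omega_n^{-1}g(x+2^{-n}t)$. Then
\[
 \|G^{(j)}(t)\|\le2^{D_n+1}\,\omega_{n-1}^{-1}\,2^{-(n-1)j}\,\|g^{(j)}(x+2^{-n}t)\| .
\]
For $j\le D_{n-1}$ and $t=0$ the right-hand side is at most $2^{D_n+1}$, since
$\mu_{n-1}(x)\le1$. For $j>D_{n-1}$ it is at most $2^{D_n+1}M_j$ for all $t$, by (\ref{omega}).
Together with $\mu_n(x)>1$ this shows that $(F,G)\in\F_{D_n}$. We undo the scaling in the
factorization from Step 1 and attach $\sqrt{\omega_n}$ to each factor. On
$I_x=[x-4\rho_n,x+4\rho_n]$ this gives
\begin{equation}\label{piece}
 g=R_xh_x,\qquad fR_x=0,\qquad
 \|R_x^{(l)}\|,\ \|h_x^{(l)}\|\le K_{D_n,l}\,2^{nl}\sqrt{\omega_n}.
\end{equation}
By (\ref{half}), $\mu_{n+1}\ge2\mu_n>1$ on $I_x$. Hence $I_x$ contains no point of level greater
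than $n+1$.

{\em Step 3: Covering.} Call a pair $Q=(n,m)\in\N\times\mathbb Z$ selected if
$J_Q=[m\rho_n,(m+1)\rho_n]$ contains a point of level $n$, and fix such a point $x_Q$. From now on
only selected pairs are considered. The $J_Q$ cover $\{g\ne0\}$. The open interval
$J_Q^*=((m-1)\rho_n,(m+2)\rho_n)$ lies within distance $2\rho_n$ of $x_Q$. If $J_Q^*$ meets
$J_{Q'}^*$, where $Q'=(n',m')$ and $n'\ge n$, then $x_{Q'}\in I_{x_Q}$ and therefore $n'\le n+1$.
Give $Q$ the color $(n\bmod2,\ m\bmod3)$. There are six colors, and distinct pairs of the same
color have disjoint intervals $J^*_Q$.

By translating and dilating two fixed functions, choose $\chi_Q,\psi_Q\in\D(J_Q^*)$ with
$\chi_Q=1$ on $J_Q$ and $\psi_Q=1$ on $\supp\chi_Q$. Order the pairs lexicographically and put
\[
 \theta_Q=\chi_Q\prod_{Q'<Q}(1-\chi_{Q'}).
\]
This product is locally finite and involves only scales $\rho_{n'}\ge\rho_n$. Since every point
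lies in at most six of the supports, $|\theta_Q^{(l)}|\le C_l\rho_n^{-l}$. By telescoping,
$\sum_Q\theta_Q=1$ on $\{g\ne0\}$.

{\em Step 4: Summation.} For each color $\gamma$ define
\[
 R^\gamma=\sum_{Q\ {\rm of\ color}\ \gamma}\psi_QR_{x_Q},\qquad
 h^\gamma=\sum_{Q\ {\rm of\ color}\ \gamma}\theta_Qh_{x_Q}.
\]
In either series the terms with a given $n$ form a locally finite sum with disjoint supports.
By (\ref{piece}) the $l$-th derivative of this sum is bounded by
$C_l'K_{D_n,l}\,\rho_n^{-l}\sqrt{\omega_n}$. By (\ref{slow}), for fixed $l$ and large $n$ this is at
most $C_l'\,2^{n+(2n+2)l}\sqrt{\omega_n}$, which is summable in $n$ by (\ref{omega}). Thus
$R^\gamma$ and $h^\gamma$ are smooth, with bounds independent of $\la$. We have $fR^\gamma=0$ and, by
disjointness of the supports within each color,
\[
 \sum_\gamma R^\gamma h^\gamma=\sum_Q\theta_Q\,g=g .
\]
This is a bounded factorization of width $6(p_{k-1}+1)$.
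\ep

We now pass from the line to manifolds.

\bt\label{curve}
Let $Y$ be a manifold of dimension one.
\begin{itemize}
\item[(i)] For every real Fr\'echet space $V$, the module $\cinfty(Y,V)$ is flat over $\cinfty(Y)$.
\item[(ii)] Every submersion $\vphi:X\to Y$ is flat, and hence flat at every point.
\end{itemize}
\et

\pr (i) Let $f\in\cinfty(Y)^k$ and $g\in\cinfty(Y,V)^k$ with $fg=0$. Suppose first that $Y=\R$ and
that $g$ has compact support. Let $(q_i)_{i\in\N}$ be seminorms defining the topology of the
complexification $V_\C$, and put
\[
 W_i=1+\max_{\kappa\le k,\ l\le i}\ \sup_x\,q_i(g_\kappa^{(l)}(x)).
\]
The vectors $e\in V_\C$ with $\|e\|:=\sup_iq_i(e)/W_i<\infty$ form a Banach space $E$ which is
continuously included in $V_\C$. Each derivative of $g$ is bounded in $E^k$, so by Taylor's
formula $g$ is smooth as an $E^k$-valued map. Theorem \ref{uniform}, applied to a net with one
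element, gives $g=Rh$ and $fR=0$. Since $f$ and $g$ are real,
$g=\re R\,\re h-\im R\,\im h$ is a real factorization of width $2p_k$.

In general the components of $Y$ are lines and circles. So $Y$ has a locally finite cover by
open sets $I_\nu\cong\R$ which fall into two classes, each consisting of pairwise disjoint
sets. Choose a partition of unity $\theta_\nu\in\D(I_\nu)$, and $\psi_\nu\in\D(I_\nu)$ equal to $1$
on $\supp\theta_\nu$. On $I_\nu$ we have a factorization $\theta_\nu g=R_\nu h_\nu$ of width $2p_k$,
so $g=\sum_\nu(\psi_\nu R_\nu)(\psi_\nu h_\nu)$. Summing the $\psi_\nu R_\nu$ and the $\psi_\nu h_\nu$
within each class gives a factorization of $(f,g)$ of width $4p_k$.

\noindent(ii) Let $m=\dim X$. Take a countable, locally finite cover of $X$ by open sets $U_\nu$,
each identified with an open subset of $Y\times\R^{m-1}$ in such a way that $\vphi$ becomes the
first projection. Choose $\theta_\nu\in\D(U_\nu)$ with $\sum\theta_\nu^2=1$ (for this we take the
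$U_\nu$ relatively compact). For $V=\prod_\nu\cinfty(\R^{m-1})$ we have
$\cinfty(Y,V)=\prod_\nu\cinfty(Y\times\R^{m-1})$. The maps $u\mapsto(\theta_\nu u)_\nu$ and
$(u_\nu)_\nu\mapsto\sum\theta_\nu u_\nu$ are $\cinfty(Y)$-linear, and their composition is the identity
of $\cinfty(X)$. Hence $\cinfty(X)$ is a direct summand of a flat module.
\ep

\section{Generalized points in the plane}\label{plane}

On the line, vanishing at finitely many generalized points is expressed by a single
polynomial factor. In the plane the number of generators required grows with the number of
points. Fix $s\ge1$. For $\eps\in(0,1]$ consider the triangular array
\[
 \Delta_\eps=\{(\alpha\eps,\beta\eps):\ \alpha,\beta\in\N_0,\ \alpha+\beta\le s\}.
\]
Its elements represent distinct generalized points of $\R^2$ in the sense of \cite{OK,KSV}, all
converging to the origin. Put $\pi_i(t)=\prod_{\alpha=0}^{i-1}(t-\alpha\eps)$ and
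\[
 a_{i,\eps}=\pi_i(x)\,\pi_{s+1-i}(y)\quad(0\le i\le s+1),\qquad
 w_\eps=\prod_{\kappa=s+1}^{2s}(x+y-\kappa\eps).
\]
We will use the row
\[
 F_\eps=\big(w_\eps,\ \pi_{s+1}(x),\ \pi_{s+1}(y)\big).
\]
On $\Delta_\eps$ its last two entries vanish and its first does not. Therefore
\begin{equation}\label{vanish}
 F_\eps\,r=0\quad\mbox{implies that the first component of $r$ vanishes on }\Delta_\eps .
\end{equation}
Each $a_{i,\eps}$ vanishes on $\Delta_\eps$, so $a_{i,\eps}w_\eps$ vanishes on the whole grid
$\{0,\eps,\dots,s\eps\}^2$. Divide it in $\R[\eps,x,y]$ by the monic polynomials $\pi_{s+1}(x)$ and
$\pi_{s+1}(y)$. The remainder has degree at most $s$ in each of $x$, $y$ and vanishes on the
grid, so it is zero. We thus obtain columns $G_{i,\eps}\in\R[\eps,x,y]^3$ with first component
$a_{i,\eps}$ such that $F_\eps G_{i,\eps}=0$.

\blem\label{triangle}
Let $\rho,K>0$. For all sufficiently small $\eps$ there are no smooth functions $r_j$, $h_{ij}$
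$(1\le j\le s+1,\ 0\le i\le s+1)$ on the closed disc of radius $\rho$ about $0\in\R^2$, of
${\mathcal C}^{s+2}$-norm at most $K$, such that
\[
 r_j|_{\Delta_\eps}=0\quad\mbox{for all }j,\qquad a_{i,\eps}=\sum_jh_{ij}r_j\quad\mbox{for all }i .
\]
\et

\pr Suppose that such functions exist for a sequence $\eps\to0$. Let $T$ be the Taylor
polynomial of degree $s$ of $r_j$ at $0$. Then $T(\alpha\eps,\beta\eps)=O(\eps^{s+1})$ for
$\alpha+\beta\le s$. A polynomial of degree at most $s$ is determined by its values on
$\Delta_1$. Indeed, for $\eps=1$ the products $\pi_i(x)\pi_j(y)$ with $i+j\le s$ form a basis whose
evaluation matrix is triangular with nonzero diagonal. Hence the coefficients of
$T(\eps\,\cdot)$ are $O(\eps^{s+1})$, and those of $T$ are $O(\eps)$.

By the Arzel\`a--Ascoli theorem we may assume that $r_j\to r_j^0$ and $h_{ij}\to h_{ij}^0$ in
${\mathcal C}^{s+1}$. The $s$-jet of $r_j^0$ at $0$ vanishes, and
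$x^iy^{s+1-i}=\sum_jh_{ij}^0r_j^0$. Comparing Taylor terms of degree $s+1$, we find that the $s+2$
monomials $x^iy^{s+1-i}$ lie in the real span of $s+1$ polynomials. This is impossible.
\ep

Next we place a sequence of members of this net side by side in a single relation.

\bp\label{many}
Let $d\ge2$, $s\ge1$, and let $B\subseteq\R^d$ be an open ball. There are a row $f$ and columns
$g_0,\dots,g_{s+1}$ in $\D(B)^3$ with $fg_i=0$ such that no $\cinfty(B)$-module generated by
$s+1$ solutions $r\in\cinfty(B)^3$ of $fr=0$ contains all the $g_i$.
\et

\pr Regard $F_\eps$ and $G_{i,\eps}$ as functions on $\R^d$ depending on the first two coordinates.
In a compact set $L\subseteq B$ choose pairwise disjoint balls with centers $b_\nu$ and radii
$2\rho_\nu$ ($\nu\in\N$). Let $\chi_\nu$ be supported in the $\nu$-th ball and equal to $1$ within
distance $\rho_\nu$ of $b_\nu$. Since $F_\eps$ and $G_{i,\eps}$ are polynomial in $\eps$, there are
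$c_\nu\in(0,1]$ such that the damped sums
\[
 f=\sum_\nu c_\nu\chi_\nu\,F_{\eps_\nu}(\,\cdot-b_\nu),\qquad
 g_i=\sum_\nu c_\nu\chi_\nu\,G_{i,\eps_\nu}(\,\cdot-b_\nu)
\]
converge in $\cinfty(\R^d)^3$ for {\em every} choice of $\eps_\nu\in(0,1]$. Having fixed the $c_\nu$,
we choose $\eps_\nu<\rho_\nu/s$ so small that Lemma \ref{triangle} applies with $\rho=\rho_\nu$ and
$K=\nu/c_\nu$. The supports being disjoint, $fg_i=0$.

Suppose that $g_i=\sum_{j=1}^{s+1}h_{ij}r_j$ with $fr_j=0$. For large $\nu$ all $r_j$ and $h_{ij}$ have
${\mathcal C}^{s+2}$-norm at most $\nu$ on $L$. Restrict to the disc of radius $\rho_\nu$ about
$b_\nu$ in the plane $b_\nu+(\R^2\times\{0\})$, and translate its center to $0$. By (\ref{vanish}), the
first components of the $r_j$ together with the functions $h_{ij}/c_\nu$ contradict the choice
of $\eps_\nu$.
\ep

We call a collection of local sections of a map {\em disjoint} if no two of them agree at any
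point.

\bc\label{sheets}
Let $\vphi:X\to Y$ be smooth and $\dim Y\ge2$. Suppose that there are pairwise disjoint nonempty
open sets $B_s\subseteq Y$ $(s\ge1)$ such that $\vphi$ has disjoint smooth sections
$\sigma_{s,0},\dots,\sigma_{s,s+1}$ over $B_s$. Then $\vphi$ is not flat. If, moreover, every
neighborhood of $a\in X$ contains the images of the $\sigma_{s,i}$ for all large $s$, then $\vphi$ is
not flat at $a$.
\et

\pr Shrinking $B_s$, we may assume that it is a coordinate ball and that there are
$\theta_{s,i}\in\D(X)$ such that $\theta_{s,i}\circ\sigma_{s,i'}$ equals $1$ for $i'=i$ and $0$ for
$i'\ne i$. Take $f_s$ and $g_{s,i}$ in $\D(B_s)^3$ from Proposition \ref{many} and form the damped sums
\[
 f=\sum_sc_sf_s,\qquad g=\sum_sc_s\sum_{i=0}^{s+1}\theta_{s,i}\cdot(g_{s,i}\circ\vphi).
\]
Then $(f\circ\vphi)g=0$. Suppose that there is a factorization $g=(R\circ\vphi)h$, $fR=0$, of width
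$p$. In the second case we only assume it to hold near $a$ and $\vphi(a)$. In either case, for large
$s$ we may compose with $\sigma_{s,i}$ and obtain
\[
 c_s\,g_{s,i}=R\cdot(h\circ\sigma_{s,i}),\qquad f_sR=0\qquad\mbox{on }B_s .
\]
For $s\ge p$ this contradicts Proposition \ref{many}.
\ep

\section{Characterization of flat maps}\label{char}

We now treat arbitrary smooth maps with target dimension at least two. A point of $X$ is called
regular if $\vphi$ is a submersion there. We will use the Malgrange preparation theorem in the
following form (\cite{Mal}, Ch.\ V). Let $\mathfrak m$ be the maximal ideal of
$\cinfty_{\vphi(a)}(Y)$. If finitely many germs span the real vector space
$\cinfty_a(X)/\mathfrak m\,\cinfty_a(X)$, then they generate $\cinfty_a(X)$ as a module over
$\cinfty_{\vphi(a)}(Y)$.

\bt\label{localchar}
Let $\vphi:X\to Y$ be smooth, $\dim Y\ge2$ and $a\in X$. Then (i) and (ii) are equivalent.
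\begin{itemize}
\item[(i)] $\vphi$ is flat at $a$.
\item[(ii)] $\vphi$ is a local diffeomorphism at $a$.
\end{itemize}
\et

\pr (ii)$\Rightarrow$(i): In this case $\vphi$ induces an isomorphism of the rings of germs.

\noindent(i)$\Rightarrow$(ii): We may assume that $X=\R^m$, $Y=\R^d$, $a=0$ and $\vphi(0)=0$.

{\em Step 1: Regular points are dense in a neighborhood of $0$. In particular $m\ge d$.}
Otherwise there are closed balls $L_\nu$ tending to $0$ which consist of critical points. By
Sard's theorem the compact set $\{0\}\cup\bigcup_\nu\vphi(L_\nu)$ has empty interior. Let $f$ be
a smooth function with exactly this zero set. Its germ is not a zero divisor, so by flatness
neither is the germ of $f\circ\vphi$. But $f\circ\vphi$ annihilates a damped sum of nonnegative
bump functions supported in the $L_\nu$, and this sum has nonzero germ at $0$.

{\em Step 2: There are $n\in\N$ and a neighborhood of $0$ in which each fiber has at most $n$
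regular points.} Otherwise, for every $s$ and every neighborhood $U_s$ of $0$, there are $s+2$
disjoint sections with values in $U_s$ over some ball $B_s$. Passing to a smaller ball we may
assume that $0\notin\overline{B_s}$. Choose the $U_s$ successively, of diameter less than $1/s$ and
so small that $\vphi(U_s)$ misses $B_1,\dots,B_{s-1}$. Then Corollary \ref{sheets} contradicts (i).

{\em Step 3: The algebra ${\mathcal Q}=\cinfty_0(X)/\mathfrak m\,\cinfty_0(X)$ has dimension at most
$n$.} Let $U$ be any open neighborhood of $0$ small enough for Steps 1 and 2. The number of
regular points in $U\cap\vphi^{-1}(y)$ is a bounded, lower semicontinuous, integer-valued function
of $y$. It is therefore locally constant on a dense open set $\Omega\subseteq\R^d$. Over a small ball
$B\subseteq\Omega$ the regular points in $U$ are given by at most $n$ sections $\sigma_i$. These sections
cover all of $U\cap\vphi^{-1}(B)$, because the identity $x=\sigma_i(\vphi(x))$ passes to limits of
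regular points.

Let $e$ be a column of $\mu\ge1$ smooth functions on $U$ whose classes in ${\mathcal Q}$ are linearly
independent. We claim that
\begin{equation}\label{span}
 S=\{y\in\Omega:\ e(U\cap\vphi^{-1}(y))\mbox{ spans }\R^\mu\}
 \quad\mbox{is dense in a neighborhood of }0 .
\end{equation}
If not, there are pairwise disjoint balls $B_\nu\subseteq\Omega\setminus S$ as above which tend to $0$.
Shrinking $B_\nu$, we may assume that the span of the vectors $e(\sigma_i(y))$ has constant dimension
for $y\in B_\nu$. This dimension is less than $\mu$, so there is a nonzero row $f_\nu\in\D(B_\nu)^\mu$
annihilating these vectors. A damped sum $f$ of the $f_\nu$ has nonzero germ at $0$ and satisfies
$(f\circ\vphi)e=0$ on $U$. By flatness, $e=(R\circ\vphi)h$ and $fR=0$ as germs. In ${\mathcal Q}^\mu$ the
first identity reads $e=R(0)h$, so $R(0)$ has rank $\mu$. Then $fR=0$ forces $f=0$ near $0$, a
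contradiction. This proves (\ref{span}), which implies $\mu\le n$.

{\em Step 4: Conclusion.} Let the entries of $e$ now represent a basis of ${\mathcal Q}$, with $e_1=1$.
By the preparation theorem there is a smooth $\mu\times\mu$ matrix $H$ on $\R^d$ such that, after
shrinking $U$,
\[
 H(\vphi(x))\,e(x)=|x|^2e(x)\qquad(x\in U).
\]
We apply (\ref{span}) to this $U$. For $y\in S$ the matrix $H(y)$ has a basis of eigenvectors with
nonnegative eigenvalues. By continuity, all eigenvalues of $H(y)$ are real and nonnegative for
all $y$ near $0$. The matrix $H(0)$ describes multiplication by $|x|^2$ in the finite-dimensional
local algebra ${\mathcal Q}$, so it is nilpotent. Thus $\tr H$ is smooth, nonnegative near $0$ and
zero at $0$, whence $\tr H(y)=O(|y|^2)$. Since $e(x)\ne0$, the number $|x|^2$ is an eigenvalue of
$H(\vphi(x))$. For small $x$ we obtain
\[
 |x|^2\le\tr H(\vphi(x))\le C|\vphi(x)|^2 .
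\]
Hence $d\vphi(0)$ is injective, and it is bijective because $m\ge d$.
\ep

Global flatness requires one further condition.

\bt\label{globalchar}
Let $\vphi:X\to Y$ be smooth and $\dim Y\ge2$. Then (i) and (ii) are equivalent.
\begin{itemize}
\item[(i)] $\vphi$ is flat.
\item[(ii)] $\vphi$ is a local diffeomorphism, and there is $n\in\N$ such that every fiber has at
most $n$ points.
\end{itemize}
\et

\pr For a local diffeomorphism let $Y_j$ be the set of points with at least $j$ preimages. Each
point of $Y_j$ has a neighborhood carrying $j$ disjoint sections. In particular $Y_j$ is open.

\noindent(i)$\Rightarrow$(ii): By Theorem \ref{localchar}, $\vphi$ is a local diffeomorphism. Suppose
that no $Y_j$ is empty, and choose distinct points $y_s\in Y_{s+2}$. As the $Y_j$ decrease, we may
pass to a subsequence and assume that the $y_s$ have pairwise disjoint neighborhoods. Then
Corollary \ref{sheets} contradicts (i).

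\noindent(ii)$\Rightarrow$(i): Every open cover of a manifold has a refinement consisting of finitely
many families of pairwise disjoint open sets (\cite{GHV}, Ch.\ I). So each of $Y_1,\dots,Y_n$ is
covered by finitely many open sets, where those covering $Y_j$ carry $j$ disjoint sections. Over a
point with exactly $j$ preimages these $j$ sections exhaust the fiber. Hence $X$ is covered by
finitely many open sets $U_i$ which $\vphi$ maps diffeomorphically onto open sets $V_i\subseteq Y$.
Choose smooth $\theta_i$ with $\supp\theta_i\subseteq U_i$ and $\sum\theta_i^2=1$. As in the proof of
Theorem \ref{curve} (ii), $\cinfty(X)$ is a direct summand of $\bigoplus_i\cinfty(V_i)$. Each
$\cinfty(V_i)$ is the localization of $\cinfty(Y)$ at the functions without zeros in $V_i$
(\cite{NS}), and is therefore flat.
\ep

Theorems \ref{curve} and \ref{localchar} together answer the question from the introduction.

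\bc\label{answer}
Let $\vphi:X\to Y$ be a submersion with $\dim X>\dim Y\ge1$. Then (i)--(iii) are equivalent.
\begin{itemize}
\item[(i)] $\vphi$ is flat.
\item[(ii)] $\vphi$ is flat at some point.
\item[(iii)] $\dim Y=1$.
\end{itemize}
\et

\bexs
\begin{itemize}
\item[(i)] The covering $\R^d\to\R^d/\mathbb Z^d$ is flat at every point for all $d$. It is flat for
$d=1$ by Theorem \ref{curve}, and not flat for $d\ge2$ by Theorem \ref{globalchar}.
\item[(ii)] As a $\cinfty(Y)$-module, the ring $\cinfty(Y)[[t]]$ of formal power series is
$\cinfty(Y\times\N)$. By the same two theorems it is flat over $\cinfty(Y)$ if and only if $\dim Y=1$.
\item[(iii)] The proof of Theorem \ref{localchar} uses $d\ge2$ only in Step 2, whose conclusion is
obvious for $x\mapsto x^3$. So this smooth homeomorphism of $\R$ is not flat at $0$, and in Theorem
\ref{curve} (ii) submersions cannot be replaced by open maps. We have not determined in general
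which maps to a one-dimensional manifold are flat at a critical point.
\end{itemize}
\et

\begin{thebibliography}{99}

\bibitem{MO} M.~B\"achtold, Are submersions of differentiable manifolds flat morphisms?
Question on MathOverflow.

\bibitem{Bruns} W.~Bruns, ``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei
Elementen erzeugten Ideals, {\em J.\ Algebra} {\bf 39} (1976), 429--439.

\bibitem{FP} C.~Fefferman, D.~H.~Phong, On positivity of pseudo-differential operators,
{\em Proc.\ Nat.\ Acad.\ Sci.\ USA} {\bf 75} (1978), 4673--4674.

\bibitem{GHV} W.~Greub, S.~Halperin, R.~Vanstone, {\em Connections, Curvature, and Cohomology},
Vol.\ I, Academic Press, 1972.

\bibitem{found} M.~Grosser, E.~Farkas, M.~Kunzinger, R.~Steinbauer, On the foundations of nonlinear
generalized functions I and II, {\em Mem.\ Amer.\ Math.\ Soc.} {\bf 153} (2001), no.\ 729.

\bibitem{Har} R.~Hartshorne, Connectedness of the Hilbert scheme, {\em Publ.\ Math.\ IH\'ES}
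{\bf 29} (1966), 5--48.

\bibitem{KS} M.~Kummer, E.~Shamovich, Real fibered morphisms and Ulrich sheaves,
{\em J.\ Algebraic Geom.} {\bf 29} (2020), 167--198.

\bibitem{KSV} M.~Kunzinger, R.~Steinbauer, J.~A.~Vickers, Intrinsic characterization of
manifold-valued generalized functions, {\em Proc.\ London Math.\ Soc.} {\bf 87} (2003), 451--470.

\bibitem{Mal} B.~Malgrange, {\em Ideals of Differentiable Functions}, Oxford University Press, 1966.

\bibitem{Mat} H.~Matsumura, {\em Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{NS} J.~A.~Navarro Gonz\'alez, J.~B.~Sancho de Salas, {\em $C^\infty$-Differentiable Spaces},
Lecture Notes in Math.\ 1824, Springer, 2003.

\bibitem{Nir} L.~Nirenberg, A proof of the Malgrange preparation theorem, in {\em Proceedings of
Liverpool Singularities Symposium I}, Lecture Notes in Math.\ 192, Springer, 1971, 97--105.

\bibitem{OK} M.~Oberguggenberger, M.~Kunzinger, Characterization of Colombeau generalized functions
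by their pointvalues, {\em Math.\ Nachr.} {\bf 203} (1999), 147--157.

\bibitem{Tou} J.-C.~Tougeron, {\em Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{Zeng} Q.~Zeng, Nonflatness of smooth submersions in target dimension at least three,
preprint, arXiv:2612.02522 (2026).

\end{thebibliography}

\end{document}
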